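\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\RHK}{\mathscr{R}_{\mathrm{HK}}}

\title{Han--Kobayashi Rates Against Malicious Jammers:\\ A Short Proof by Silent Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
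\maketitle

\begin{abstract}
This paper revisits the two-user Gaussian interference channel with power-limited jammers that know the code but not the messages. Suppose each user reaches its receiver with more power than the jammer does. Hosseinigoki and Kosut showed that deterministic codes then achieve the Han--Kobayashi rates with the jamming power added to the noise, provided that the power split obeys one further inequality. Their proof rests on adversarial packing lemmas for several Gaussian codebooks. We give a short proof that needs neither these lemmas nor the further inequality. A few message bits select one of polynomially many codebooks, and the transmitter announces them by staying silent on a small set of time slots. A weaker jammer can fill only a vanishing fraction of these sets, so the receiver learns which codebook is in use. A threshold test then recovers the rest of the message. The probabilistic tools are the inequalities of Markov, Chebyshev and McDiarmid. As a consequence, the half-bit theorem holds whenever both users are stronger than their jammers.
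\end{abstract}

\section{Introduction}

A jammer that knows the codebook of a wireless link can do more than add noise: it can transmit something that looks like a codeword. Rate splitting seems especially exposed to this attack, since it divides a strong signal into weaker layers, each of which may be easy to imitate. This paper shows that in the two-user Gaussian interference channel (GIC) the division costs nothing. Only the total received power of each user has to exceed that of the jammer.

\subsection{Prior Work}

The jamming model is that of the arbitrarily varying channel (AVC). Ahlswede \cite{Ahlswede} showed that a random code for an AVC can be reduced to polynomially many deterministic codes, and that the index of the code in use, or \emph{key}, can be sent in a short prefix. Jahn \cite{Jahn} extended this to multiuser channels. Under a jamming power constraint the reduction survives but the prefix does not, because the jammer may spend all its energy there. Thus Sarwate and Gastpar \cite{Sarwate} reach the random code capacity of the Gaussian AVC \cite{Hughes} with $O(\log n)$ key bits, but these bits are shared in advance. For deterministic codes, Csisz\'ar and Narayan \cite{CN88,CN91} instead counted the codewords in each possible geometric relation to the jamming signal. Pereg and Steinberg \cite{Pereg} follow that route for the multiple-access channel.

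For the GIC without jammers, the standard inner bound is due to Han and Kobayashi \cite{HK}, and its compact description to Chong, Motani, Garg and El~Gamal \cite{CMGE}. Etkin, Tse and Wang \cite{ETW} gave an outer bound within half a bit of it. Hosseinigoki and Kosut \cite{HoKo} carried both bounds over to the GIC with jammers. For the inner bound they extended the counting method to several superposed Gaussian codebooks. This requires an extra condition on the power split, which they report being unable to remove. We know of no other proof of their theorem.

The idea closest to ours is that of Guruswami and Smith \cite{GS}. For binary channels, they replace Ahlswede's prefix by control blocks hidden at pseudorandom positions of the codeword. Silence has also been used as a signal in anti-jamming protocols \cite{DiPietro}.

\subsection{Main Results}

We prove the inner bound of \cite{HoKo} without the extra condition. The proof has three steps.
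\begin{enumerate}
\item \emph{The key is sent by silence.} Each key corresponds to a line in a grid of time slots, and the transmitter sends zero on that line. At the receiver, every other line carries the power of the transmitter, whereas the silent line typically carries only the average power of the jammer in its place. The receiver picks the quietest line.
\item \emph{The other user's key is never decoded.} The receiver tries all of its values in a threshold test. The test is normalized so that Markov's inequality excludes false messages, whatever the other user's codebooks and the jamming signal may be.
\item \emph{Averaging over keys derandomizes the code.} McDiarmid's inequality gives one code that works against all jamming signals.
\end{enumerate}
The first two steps replace the packing lemmas of \cite{HoKo}. To our knowledge this way of sending the key is new, but several ingredients are not. The superposition code is the usual Han--Kobayashi one. Sampling along a random line is the pairwise independent sampling of Chor and Goldreich \cite{ChorGoldreich}. Threshold decoding goes back to Shannon \cite{Shannon}, and the robustness of Gaussian decoding metrics to non-Gaussian noise to Lapidoth \cite{Lapidoth}. The third step is Ahlswede's reduction, combined with a net as in \cite{Sarwate,HoKo}.

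Section~\ref{sec:model} fixes the model, Section~\ref{sec:results} states the bounds, and Section~\ref{sec:disc} draws the half-bit consequence. The outer and inner bounds are proved in Sections~\ref{sec:outer} and~\ref{sec:inner}, with two lemmas deferred to the appendices. Section~\ref{sec:concl} closes the paper.

\emph{Notations:} Vectors in $\mathbb{R}^n$ are written in bold. We put $[K]=\{1,\dots,K\}$, $\bar\alpha=1-\alpha$ and $C(x)=\frac12\log_2(1+x)$. The density of $\calN(\mathbf 0,v\bI_n)$ is $\varphi_v$. A formula containing $i$ and $j$ is asserted for both $(i,j)=(1,2)$ and $(i,j)=(2,1)$.

\section{Problem Statement}\label{sec:model}

We use the model of \cite{HoKo}, scaled to unit noise variance. Receiver $i$ observes
\begin{equation}
\bY_i=h_{ii}\bX_i+h_{ij}\bX_j+g_i\bW_i+\bV_i ,
\end{equation}
where $\bV_i\sim\calN(\mathbf 0,\bI_n)$ is independent of the inputs. Codewords obey $\|\bX_i\|^2\le nP_i$, and jamming signals obey $\|\bW_i\|^2\le n\Lambda$. The received powers are
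\[
S_i=h_{ii}^2P_i,\qquad I_i=h_{ij}^2P_j,\qquad J_i=g_i^2\Lambda .
\]

Encoders and decoders are deterministic. The two messages are independent, and message $i$ is uniform on $[\lceil 2^{nR_i}\rceil]$. The jamming signals may depend on the code, but not on the messages or the noise. A pair $(R_1,R_2)$ is achievable if some sequence of codes makes the average probability of error tend to zero uniformly over the admissible $(\bW_1,\bW_2)$. The closure of the set of achievable pairs is the capacity region $\mathscr C$.

\section{Main Results}\label{sec:results}

Given $\alpha_1,\alpha_2\in[0,1]$, let $N_i=1+J_i+\alpha_jI_i$ and
\begin{equation}\label{eq:abcd}
a_i=C\Big(\frac{\alpha_iS_i}{N_i}\Big),\quad
b_i=C\Big(\frac{S_i}{N_i}\Big),\quad
c_i=C\Big(\frac{\alpha_iS_i+\bar\alpha_jI_i}{N_i}\Big),\quad
d_i=C\Big(\frac{S_i+\bar\alpha_jI_i}{N_i}\Big).
\end{equation}
Let $\RHK$ consist of the nonnegative pairs that satisfy, for some $\alpha_1,\alpha_2$,
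\begin{subequations}\label{eq:HK}
\begin{align}
R_i&<b_i,\label{eq:HKa}\\
R_i+R_j&<d_i+a_j,\label{eq:HKb}\\
R_1+R_2&<c_1+c_2,\label{eq:HKc}\\
2R_i+R_j&<d_i+a_i+c_j.\label{eq:HKd}
\end{align}
\end{subequations}
With $S_i'=S_i/(1+J_i)$ and $I_i'=I_i/(1+J_i)$, this is the Han--Kobayashi region denoted $\mathscr R_i(S_1',S_2',I_1',I_2')$ in \cite{HoKo}. The outer region $\mathscr R_o$ is defined by \eqref{eq:HK} with $\le$ in place of $<$, and with $a_i,b_i,c_i,d_i$ replaced by
\begin{equation}\label{eq:abcdo}
a_i^o=C\Big(\frac{S_i'}{1+I_j'}\Big),\quad
b_i^o=C(S_i'),\quad
c_i^o=C\Big(I_i'+\frac{S_i'}{1+I_j'}\Big),\quad
d_i^o=C(S_i'+I_i').
\end{equation}

\begin{theorem}[Outer Bound \cite{HoKo}]\label{thm:outer}
$\mathscr C\subseteq\mathscr R_o$. If $S_i\le J_i$, then $R_i=0$ throughout $\mathscr C$.
\end{theorem}

\begin{theorem}[Inner Bound]\label{thm:inner}
If $S_1>J_1$ and $S_2>J_2$, then $\RHK\subseteq\mathscr C$.
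\end{theorem}

The inner bound of \cite{HoKo} has the same hypothesis, but admits only those $\alpha_1,\alpha_2$ for which
\begin{equation}\label{eq:extra}
\alpha_iS_i+\bar\alpha_jI_i>J_i .
\end{equation}
It is therefore contained in Theorem~\ref{thm:inner}. The second assertion of Theorem~\ref{thm:outer} is written in \cite{HoKo} as $\mathscr C=\emptyset$; we state it for the affected user, which is what the argument there gives.

\section{Discussion}\label{sec:disc}

In \cite{HoKo}, condition \eqref{eq:extra} prevents the jammer from imitating a receiver's own private codeword together with the interfering common codeword. Our receiver never has to identify the interfering codeword, so this condition does not arise. The hypothesis $S_i>J_i$ is used only to recover the key, in Lemma~\ref{lem:key}.

Once \eqref{eq:extra} is gone, the power split of \cite{ETW} is always allowed. This gives the half-bit theorem in the generality left open in \cite{HoKo}.

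\begin{corollary}
Let $S_1>J_1$ and $S_2>J_2$. If $(R_1,R_2)\in\mathscr R_o$ and $R_1,R_2\ge\frac12$, then $(R_1-\frac12,R_2-\frac12)\in\mathscr C$.
\end{corollary}

\begin{IEEEproof}
Take $\alpha_i=1/(1+I_j')$. Then $N_i/(1+J_i)=1+I_i'/(1+I_i')\in[1,2)$, so each quantity in \eqref{eq:abcd} is strictly larger than its counterpart in \eqref{eq:abcdo} minus $\frac12$. In each line of \eqref{eq:HK}, the coefficients on the left add up to the number of terms on the right. Hence $(R_1-\frac12,R_2-\frac12)\in\RHK$.
\end{IEEEproof}

\section{Proof of Outer Bound}\label{sec:outer}

For completeness we recall the argument of \cite{HoKo}. It uses the fact that the capacity region of the ordinary GIC with signal-to-noise ratios $S_i'$ and interference-to-noise ratios $I_i'$ lies in $\mathscr R_o$; see \cite{ETW} and \cite[Sec.~6.7]{EGK}.

Independent $\calN(0,(1-\gamma)\Lambda)$ jamming symbols, with $0<\gamma<1$, violate the power constraint with vanishing probability. A reliable sequence of codes is therefore reliable on the ordinary GIC with noise variances $1+(1-\gamma)J_i$. Apply the cited bound and let $\gamma\to0$.

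If $S_i\le J_i$, the jammer can make $g_i\bW_i$ equal to $h_{ii}$ times the codeword of an independent uniform message of user $i$. Then $\bY_i$ is symmetric in the true and the false message. The probability of error is at least half the probability that the two differ, hence at least $\frac14$ when $R_i>0$.

\section{Proof of Inner Bound}\label{sec:inner}

We first split each rate into a common and a private part. This step is classical and does not involve the jammer; Appendix~\ref{app:split} gives the details.

\begin{lemma}\label{lem:split}
For every $(R_1,R_2)\in\RHK$ there are $\alpha_1,\alpha_2\in(0,1]$ and $R_{ic},R_{ip}\ge0$ with $R_i=R_{ic}+R_{ip}$ and
\begin{equation}\label{eq:split}
R_{ip}\le a_i,\qquad R_{ip}+R_{ic}\le b_i,\qquad R_{ip}+R_{jc}\le c_i,\qquad R_{ip}+R_{ic}+R_{jc}\le d_i .
\end{equation}
\end{lemma}

The right sides of \eqref{eq:split} are positive and $\mathscr C$ is closed. We may therefore assume that the four rates are positive and that \eqref{eq:split} holds strictly. These strict inequalities, and $S_i>J_i$, persist if the powers $P_i$ are lowered slightly. From now on $P_i,S_i,I_i$ denote the lowered values, so that a codeword may have energy up to $(1+\gamma)nP_i$ for some fixed $\gamma>0$.

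We use McDiarmid's inequality \cite{McDiarmid} in the following form. If $F$ is a function of $r$ independent random elements, and changing any one of them changes $F$ by at most $c$, then for $\eta>0$
\begin{equation}\label{eq:mcd}
\bbP\{F\ge\bbE F+\eta\}\le e^{-2\eta^2/(rc^2)} .
\end{equation}

\emph{Silent sets:} Let $n$ be large. Choose a prime $q\in[n^{2/3},2n^{2/3}]$ and put $\ell=\lfloor n/q\rfloor$. Then $\ell\le q$, $\ell\sim n/q\to\infty$ and $\ell q/n\to1$. Identify the first $\ell q$ time slots with the grid $\{0,\dots,\ell-1\}\times\mathbb F_q$. A \emph{line} is a set
\[
\{(r,\,ar+b):0\le r<\ell\},\qquad a,b\in\mathbb F_q .
\]
There are $q^2$ lines, and two distinct lines share at most one slot. Put $K=\lfloor q^2/2\rfloor$, and fix $2K$ distinct lines $T_i(k)$, for $i\in\{1,2\}$ and $k\in[K]$. The next lemma, proved in Appendix~\ref{app:key}, says that the silent line can be found.

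\begin{lemma}\label{lem:key}
Let $S>J\ge0$ and $I\ge0$. There is $\lambda>0$ with the following property. Let $\|\bw\|^2\le nJ$, and let $k_1,k_2$ be independent and uniform on $[K]$. Suppose that, given $(k_1,k_2)$, the variables $Y_1,\dots,Y_n$ are independent and
\[
Y_t\sim\calN\big(w_t,\ 1+S\,\mathbf 1\{t\notin T_1(k_1)\}+I\,\mathbf 1\{t\notin T_2(k_2)\}\big).
\]
Then, with probability tending to one uniformly in $\bw$, the key $k_1$ is the unique maximizer over $k\in[K]$ of
\begin{equation}\label{eq:score}
\sigma(k)=\frac1\ell\sum_{t\in T_1(k)}\cos(\lambda Y_t).
\end{equation}
\end{lemma}

\emph{Codebook generation:} Let $L_{ic}=\lceil2^{nR_{ic}}\rceil$ and $L_{ip}=\lceil2^{nR_{ip}}/K\rceil$. User $i$ has $K$ codebooks. Codebook $k$ consists of the words
\[
\bX_{ic}(k,m_c)\sim\calN(\mathbf 0,\bar\alpha_iP_i\bI_n),\qquad
\bX_{ip}(k,m_c,m_p)\sim\calN(\mathbf 0,\alpha_iP_i\bI_n),
\]
for $m_c\in[L_{ic}]$ and $m_p\in[L_{ip}]$. All words are drawn independently.

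\emph{Encoding:} The message of user $i$ is a uniform triple $(k_i,m_{ic},m_{ip})\in[K]\times[L_{ic}]\times[L_{ip}]$. In particular, the key is part of the message and is not shared beforehand. The encoder forms $\bX_{ic}(k_i,m_{ic})+\bX_{ip}(k_i,m_{ic},m_{ip})$ and sets the coordinates in $T_i(k_i)$ to zero. It sends the result, unless the energy exceeds $(1+\gamma)nP_i$, in which case it sends $\mathbf 0$.

The number of triples is at least $2^{nR_i}$ and equals $(1+o(1))2^{nR_i}$. Discarding the surplus at the end multiplies the probability of error by at most $1+o(1)$.

\emph{Decoding:} By symmetry we treat only receiver 1. Abbreviate
\[
N=N_1,\qquad S=S_1,\qquad B=\alpha_1S_1,\qquad D=\bar\alpha_2I_1 .
\]
On observing $\by$, the receiver first chooses a key $\hat k$ that maximizes \eqref{eq:score}, with $\lambda$ given by Lemma~\ref{lem:key} for $(S_1,J_1,I_1)$. For $s\ge0$ and $k\in[K]$, define
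\[
f_s(\by\,|\,k)=\sum_{m\in[L_{2c}]}\varphi_{N+s}\big(\by-h_{12}\bX_{2c}(k,m)\big).
\]
Consider a pair $(m_c,m_p)$ in one of the codebooks of user 1, and let $\bu$ and $\bx$ be its common and private words multiplied by $h_{11}$. The pair \emph{passes test $k$} if
\begin{equation}\label{eq:test}
f_0(\by-\bu-\bx\,|\,k)\ \ge\ nKL_{1p}\max\big\{f_B(\by-\bu\,|\,k),\ L_{1c}\,f_S(\by\,|\,k)\big\}.
\end{equation}
If exactly one pair $(m_c,m_p)$ in codebook $\hat k$ passes at least one of the $K$ tests, the receiver outputs $(\hat k,m_c,m_p)$. Otherwise it outputs a fixed message.

\emph{Analysis of the probability of error:} Fix the received jamming signal $\bw=g_1\bW_1$, with $\|\bw\|^2\le nJ_1$. For now, probabilities include the choice of codebooks. Let $\bU,\bX$ be the common and private words selected by user 1, multiplied by $h_{11}$. Let $\tilde\bU,\tilde\bX$ be those selected by user 2, multiplied by $h_{12}$. If the energy limit is ignored, the received vector is
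\begin{equation}\label{eq:Y}
\bY=\bU+\bX+\tilde\bU+\bZ,\qquad \bZ=\tilde\bX+\bw+\bV_1-\bH ,
\end{equation}
where $\bH$ is the part of the two signals deleted on the silent lines. With the decoder applied to this $\bY$, define the events
\begin{align*}
\calE_0&=\{\text{one of the two encoders exceeds the energy limit}\},\\
\calE_1&=\{\hat k\ne k_1\},\\
\calE_2&=\{\text{the pair $(m_{1c},m_{1p})$ in codebook $k_1$ fails test $k_2$}\},\\
\calE_3&=\{\text{some other pair in codebook $k_1$ passes some test}\}.
\end{align*}
If none of them occurs, receiver 1 is correct. The law of large numbers gives $\bbP(\calE_0)\to0$, and Lemma~\ref{lem:key} gives $\bbP(\calE_1)\to0$ uniformly in $\bw$. For the other two events we use the convolution identity
\begin{equation}\label{eq:conv}
\bbE\,\varphi_v(\by-\bG)=\varphi_{v+Q}(\by)\qquad\text{for }\bG\sim\calN(\mathbf 0,Q\bI_n).
\end{equation}

We begin with $\calE_3$. Condition on the messages, the noise, $\bU$, $\bX$, and all codebooks of user 2. This fixes $\bY$ and the functions $f_s$, and leaves the law of the other words of user 1 unchanged.
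\begin{itemize}
\item A false pair with $m_c=m_{1c}$ has $\bu=\bU$ and $\bx\sim\calN(\mathbf 0,B\bI_n)$. By \eqref{eq:conv}, the left side of \eqref{eq:test} has mean $f_B(\bY-\bU\,|\,k)$. By Markov's inequality, the pair passes test $k$ with probability at most $1/(nKL_{1p})$.
\item A pair with $m_c\ne m_{1c}$ has $\bu+\bx\sim\calN(\mathbf 0,S\bI_n)$. The mean is now $f_S(\bY\,|\,k)$, and the probability is at most $1/(nKL_{1p}L_{1c})$.
\end{itemize}
Summing over the pairs and the tests gives
\begin{equation}\label{eq:E3}
\bbP\{\calE_3\mid\text{codebooks of user 2}\}\le 2/n .
\end{equation}

We turn to $\calE_2$. Each estimate in this part holds with probability $1-o(1)$, and all $o(\cdot)$ terms are uniform in $\bw$. Let $(\bG,Q)$ be any of
\[
(\bX,\,B),\qquad(\bU+\bX,\,S),\qquad(\bX+\tilde\bU,\,B+D),\qquad(\bU+\bX+\tilde\bU,\,S+D).
\]
The values of $C(Q/N)$ are $a_1,b_1,c_1,d_1$, respectively. The vector $\bG\sim\calN(\mathbf 0,Q\bI_n)$ is independent of $\bZ+\bH\sim\calN(\bw,(1+\alpha_2I_1)\bI_n)$. We have $\bbE\|\bZ+\bH\|^2\le nN$, and each of $\|\bG\|^2$, $\langle\bG,\bZ+\bH\rangle$ and $\|\bZ+\bH\|^2$ has variance $O(n)$. Moreover $\bbE\|\bH\|^2=\ell(S_1+I_1)=o(n)$. The inequalities of Chebyshev, Markov and Cauchy--Schwarz therefore give
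\[
\|\bG\|^2=nQ+o(n),\qquad\langle\bG,\bZ\rangle=o(n),\qquad\|\bZ\|^2\le nN+o(n).
\]
It follows that
\begin{align*}
\ln\frac{\varphi_N(\bZ)}{\varphi_{N+Q}(\bG+\bZ)}
&=\frac n2\ln\Big(1+\frac QN\Big)+\frac{\|\bG+\bZ\|^2}{2(N+Q)}-\frac{\|\bZ\|^2}{2N}\\
&=\frac n2\ln\Big(1+\frac QN\Big)+\frac{Q\,(nN-\|\bZ\|^2)}{2N(N+Q)}+o(n),
\end{align*}
and hence
\begin{equation}\label{eq:ratio}
\varphi_{N+Q}(\bG+\bZ)\le2^{-nC(Q/N)+o(n)}\,\varphi_N(\bZ).
\end{equation}

In the sums $f_s(\cdot\,|\,k_2)$, separate the term $m=m_{2c}$ from the others. That term alone gives
\[
F:=f_0(\bY-\bU-\bX\,|\,k_2)\ge\varphi_N(\bZ).
\]
The words $h_{12}\bX_{2c}(k_2,m)$ with $m\ne m_{2c}$ are $\calN(\mathbf 0,D\bI_n)$ and independent of $(\bY,\bU)$. By \eqref{eq:conv} and Markov's inequality, with probability at least $1-2/n$ we have both
\begin{align*}
f_B(\bY-\bU\,|\,k_2)&\le\varphi_{N+B}(\bX+\bZ)+nL_{2c}\,\varphi_{N+B+D}(\bX+\tilde\bU+\bZ),\\
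f_S(\bY\,|\,k_2)&\le\varphi_{N+S}(\bU+\bX+\bZ)+nL_{2c}\,\varphi_{N+S+D}(\bU+\bX+\tilde\bU+\bZ).
\end{align*}
Apply \eqref{eq:ratio} to the four densities on the right. Since $K$ is polynomial in $n$,
\begin{align*}
nKL_{1p}\,f_B(\bY-\bU\,|\,k_2)&\le2^{o(n)}\big(2^{n(R_{1p}-a_1)}+2^{n(R_{1p}+R_{2c}-c_1)}\big)F,\\
nKL_{1p}L_{1c}\,f_S(\bY\,|\,k_2)&\le2^{o(n)}\big(2^{n(R_{1p}+R_{1c}-b_1)}+2^{n(R_{1p}+R_{1c}+R_{2c}-d_1)}\big)F.
\end{align*}
The four exponents are negative by the strict form of \eqref{eq:split}, so \eqref{eq:test} holds for large $n$. We conclude that
\begin{equation}\label{eq:E012}
\bbP(\calE_0\cup\calE_1\cup\calE_2)\le\epsilon_n
\end{equation}
for some $\epsilon_n\to0$ that does not depend on $\bw$.

\emph{Selecting one code for all jamming signals:} Let $\beta(\bw)$ and $\beta'(\bw)$ be the conditional probabilities of $\calE_0\cup\calE_1\cup\calE_2$ and of $\calE_3$, given all $2K$ codebooks.

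The quantity $\beta(\bw)$ is an average over $(k_1,k_2)$ of $K^2$ probabilities, each depending only on codebook $k_1$ of user 1 and codebook $k_2$ of user 2. Replacing one of the $2K$ codebooks thus changes it by at most $1/K$. With the codebooks of user 2 held fixed, $\beta'(\bw)$ is an average over $k_1$ of $K$ probabilities, each depending only on codebook $k_1$ of user 1. Apply \eqref{eq:mcd} to $\beta(\bw)$, and conditionally to $\beta'(\bw)$, with $\eta=n^{-1/10}$. By \eqref{eq:E3}, \eqref{eq:E012} and $K\ge n^{4/3}/3$,
\begin{equation}\label{eq:conc}
\bbP\big\{\beta(\bw)+\beta'(\bw)>\epsilon_n+2/n+2\eta\big\}\le2e^{-K\eta^2}\le2e^{-n^{17/15}/3}.
\end{equation}

The ball $\|\bw\|^2\le nJ_1$ contains a $(1/n)$-net with at most $(1+2n\sqrt{nJ_1})^n=e^{O(n\log n)}$ points. By \eqref{eq:conc} and the union bound, with probability tending to one the code has error probability at most $\epsilon_n+2/n+2\eta$ at receiver 1, at every point of the net.

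For a fixed code, replacing $\bw$ by $\bw'$ changes this error probability by at most the total variation distance between $\calN(\bw,\bI_n)$ and $\calN(\bw',\bI_n)$. That distance is at most $\|\bw-\bw'\|/2$. The error probability is therefore $o(1)$ uniformly on the whole ball. The same holds at receiver 2 with probability tending to one, so some choice of codebooks serves both receivers. This proves Theorem~\ref{thm:inner}.

\section{Conclusion}\label{sec:concl}

When each user is received more strongly than its jammer, deterministic codes achieve the whole region $\RHK$, and the half-bit theorem holds as it does without jammers. The reason is that a transmitter can send a short key by withholding its power on $o(n)$ slots. After that, the problem reduces to random coding. The argument uses the full received power of the user for the key, however that power is divided among layers, and it may be useful for other superposition schemes under jamming.

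\appendices

\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

The argument follows \cite{CMGE}. The inequalities \eqref{eq:HK} are strict, so by continuity we may take $\alpha_1,\alpha_2>0$. Note that $0\le a_i\le c_i$ and $b_i\le d_i$.

Suppose first that $R_i\le a_i+c_j$ for both orderings $(i,j)$. Put
\[
R_{ic}=\max\{0,\ R_i-a_i,\ R_1+R_2-a_j-c_i\},
\]
so that
\[
R_{ip}=R_i-R_{ic}=\min\{R_i,\ a_i,\ a_j+c_i-R_j\}\ge0 .
\]
The first inequality of \eqref{eq:split} is immediate, and the second is \eqref{eq:HKa}. For the other two, recall that $R_{jc}$ is one of $0$, $R_j-a_j$ and $R_1+R_2-a_i-c_j$. In these three cases, $R_{ip}+R_{jc}\le c_i$ follows respectively from $R_{ip}\le a_i\le c_i$, from $R_{ip}\le a_j+c_i-R_j$, and from $R_{ip}\le a_i$ together with \eqref{eq:HKc}. Likewise, $R_i+R_{jc}\le d_i$ follows respectively from \eqref{eq:HKa}, \eqref{eq:HKb} and \eqref{eq:HKd}.

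Otherwise we may assume by symmetry that $R_1>a_1+c_2$. Subtracting this from \eqref{eq:HKd} with $i=1$, and from \eqref{eq:HKb} with $i=2$, gives
\[
R_1+R_2<d_1,\qquad
R_2<d_2-c_2=\frac12\log_2\frac{1+J_2+I_2+S_2}{1+J_2+I_2+\alpha_2S_2}\le C\Big(\frac{S_2}{1+J_2+I_2}\Big).
\]
Now replace $\alpha_1$ by $1$, and take $R_{1c}=R_{2p}=0$. The values $b_1,d_1$ are unchanged, and $a_1,c_1$ become $b_1,d_1$. Thus \eqref{eq:split} for $i=1$ reduces to $R_1\le b_1$ and $R_1+R_2\le d_1$. For $i=2$ it reduces to $R_2\le C(S_2/(1+J_2+I_2))$. All three inequalities hold.

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

For $\lambda>0$, put
\[
\rho=e^{-\lambda^2S/2},\qquad\theta=e^{-\lambda^2(1+I)/2},\qquad\Delta=1-\lambda^2J/2-\rho .
\]
Since $\Delta=\lambda^2(S-J)/2+O(\lambda^4)$ and $S>J$, we can fix $\lambda$ with $\Delta>0$.

We first show that $\bw$ is harmless on most lines. For a line $T$, let $\mu(T)=\frac1\ell\sum_{t\in T}\cos(\lambda w_t)$. If $T$ is uniform among all $q^2$ lines, its $\ell$ slots are pairwise independent, and each is uniform on its row of the grid. Hence $\mu(T)$ has variance at most $1/\ell$. As $\cos x\ge1-x^2/2$, its mean is at least
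\[
1-\frac{\lambda^2\|\bw\|^2}{2\ell q}\ \ge\ 1-\frac{\lambda^2J}{2}\cdot\frac n{\ell q}\ \ge\ \rho+\frac{3\Delta}4
\]
for large $n$. By Chebyshev's inequality, $\mu(T)<\rho+\Delta/2$ for at most a fraction $16/(\ell\Delta^2)$ of the lines. User 1 owns at least a third of the lines, so
\begin{equation}\label{eq:goodline}
\mu(T_1(k_1))\ge\rho+\Delta/2
\end{equation}
except with probability at most $48/(\ell\Delta^2)$.

Condition on keys $(k_1,k_2)$ for which \eqref{eq:goodline} holds. If $Y\sim\calN(w,v)$, then $\bbE\cos(\lambda Y)=e^{-\lambda^2v/2}\cos(\lambda w)$. On the line $T_1(k_1)$, the variance of $Y_t$ is $1+I$ at all but at most one slot, so
\[
\bbE\,\sigma(k_1)\ge\theta\,\mu(T_1(k_1))-2/\ell\ge\theta\rho+\theta\Delta/2-2/\ell .
\]
For $k\ne k_1$, the line $T_1(k)$ differs from both silent lines. The variance on it is $1+S+I$ at all but at most two slots, so regardless of $\bw$,
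\[
\bbE\,\sigma(k)\le\theta\rho+2/\ell .
\]

Each $\sigma(k)$ is an average of $\ell$ independent variables in $[-1,1]$. By \eqref{eq:mcd} and the union bound, all $K$ scores lie within $\theta\Delta/5$ of their means, except with probability at most $2Ke^{-\ell\theta^2\Delta^2/50}$. This tends to zero, because $K\le2n^{4/3}$ and $\ell$ is of order $n^{1/3}$. When all scores are this close to their means, every $k\ne k_1$ satisfies
\[
\sigma(k_1)-\sigma(k)\ge\theta\Delta/10-4/\ell ,
\]
which is positive for large $n$. None of these bounds depends on $\bw$, and the lemma follows.

\end{document}
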